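\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\eq}{\mathbf e_q}
\newcommand{\oX}{\overline X}

\title{Optimal stopping of the maximum of an arbitrary L\'evy process,\\ with and without caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ott [\emph{Ann. Appl. Probab.} \textbf{23} (2013) 2327--2356] solved the capped Shepp--Shiryaev problem for spectrally negative L\'evy processes. We solve it for every L\'evy process, and for every continuous nondecreasing nonnegative payoff of the running maximum. The optimal boundary is described by an integral equation whose kernel comes from the process reflected at two barriers. Without positive jumps this is Ott's differential equation. For bounded payoffs the equation has exactly one solution. For unbounded payoffs the value is finite if and only if a solution exists, and the largest boundary among the solutions is the right one. Thus Peskir's maximality principle survives jumps in both directions. We also treat a lower cap, and we determine when the boundary has infinite slope at the upper cap. In the presence of positive jumps this is no longer decided by path variation.
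\end{abstract}

\section{Introduction}

Throughout, $X$ is a real-valued L\'evy process with respect to a filtration satisfying the usual conditions. Nothing is assumed about its jumps, moments or path variation. For $x\le s$, under $\P_{x,s}$ we have $X_0=x$ and $\oX_t=s\vee\sup_{v\le t}X_v$. We abbreviate $\P_x=\P_{x,x}$ and $\P=\P_0$. Fix $q>0$ and a continuous nondecreasing function $f:\R\to[0,\infty)$, and put $\bar f=\sup f\le\infty$. We study
\begin{equation}\label{P1}
V^*(x,s)=\sup_\tau\E_{x,s}\big[e^{-q\tau}f(\oX_\tau)\big].
\end{equation}
The supremum is over all stopping times, and the payoff is zero on $\{\tau=\infty\}$. By Fatou's lemma, finite stopping times give the same value. We say that there is an upper cap if $\bar f<\infty$. With $T_\ell=\inf\{t\ge0:X_t\le\ell\}$, the problem with a lower cap at $\ell$ is
\begin{equation}\label{P2}
V^*_\ell(x,s)=\sup_{\tau\le T_\ell}\E_{x,s}\big[e^{-q\tau}f(\oX_\tau)\big].
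\end{equation}

The payoff $f(s)=e^s$ is that of the Russian option. It was treated by Shepp and Shiryaev \cite{SS} for Brownian motion with drift, and by Avram, Kyprianou and Pistorius \cite{AKP} for spectrally negative $X$. The lower cap comes from \cite{SSS}. Our starting point is the paper of Ott \cite{Ott}, which solves (\ref{P1}) and (\ref{P2}) for $f(s)=e^{s\wedge\epsilon}$ and spectrally negative $X$, assuming an atomless L\'evy measure in the bounded variation case. There one stops when $\oX-X$ reaches $g(\oX)$, where
\begin{equation}\label{ode}
g'(s)=1-\frac{Z^{(q)}(g(s))}{qW^{(q)}(g(s))},\qquad g(\epsilon-)=0,
\end{equation}
and $W^{(q)},Z^{(q)}$ are the scale functions of $X$. Kyprianou and Ott \cite{KO} and Ott \cite{Thesis} went on to other payoffs. They carried over to spectrally negative processes the maximality principle that Peskir \cite{Pes} proved for diffusions; see also \cite{Obl}. The principle can fail if the payoff also depends on $X_\tau$ \cite{RZ}.

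Less is known when $X$ can jump upwards. Asmussen, Avram and Pistorius \cite{AAP} price the uncapped Russian option for phase-type jumps, and Gapeev \cite{Gap} treats lookback payoffs for jump-diffusions with exponential jumps. Baurdoux \cite{Bau} shows that the Russian option has a threshold solution for general $X$, and identifies the threshold in the spectrally negative case. We know of no earlier equation for the boundary that is valid for general $X$. The difficulty is that $\oX$ skips levels. The boundary at one level then depends on the boundary at all higher levels, and scale functions are not available.

We find the equation that replaces (\ref{ode}). It characterises the solution of (\ref{P1}) and (\ref{P2}) for all $X$ and $f$ as above (Theorems \ref{T1}--\ref{T3}). In particular, the value has the form
\[
V^*(x,s)=\E_{x,s}\Big[\inf_{0\le t\le\eq}\big(\gamma(X_t)\vee f(\oX_t)\big)\Big],
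\]
where $\gamma$ solves the equation and $\eq$ is an independent exponential time of rate $q$. We do not claim a closed form for $\gamma$ in general, and we do not consider $q=0$ or discontinuous payoffs.

The method is to write the value as an integral of two-sided exit probabilities over payoff levels, and to apply the generator to each level separately. Several ingredients are borrowed. Differentiating in a guaranteed reward is Whittle's device for the Gittins index \cite{Whi}, and $\gamma$ is an index of this kind. Representations by running extrema appear in \cite{BEK,FK}. Exit problems are linked to reflection by Siegmund duality \cite{Sie}. Approximation by capped problems is used in \cite{Pes,KO}, and the proof of Theorem \ref{T4} uses the restart idea of Katehakis and Veinott \cite{KV}.

Section \ref{S2} gives the financial reading and Section \ref{S3} the preliminaries. The results are stated in Section \ref{S4}, motivated in Section \ref{S5} and proved in Section \ref{S6}. Section \ref{S7} contains examples, and a generator computation is left to the Appendix.

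\section{Application to Russian and lookback options}\label{S2}

Suppose that an asset has price $e^{X_t}$, that the interest rate is $r_0\ge0$, and that $\E[e^{X_1}]=e^{r_0}$. Consider a perpetual contract paying $e^{-\alpha\tau}f(\oX_\tau)$ on exercise at time $\tau$, with $\alpha>0$. Its price under this measure is (\ref{P1}) with $q=r_0+\alpha$. If exercise is forced once the asset is at or below $e^\ell$, the price is (\ref{P2}). Capped Russian and lookback options correspond to $f(s)=(e^{s\wedge\epsilon}-K)^+$ with $K=0$ and $K>0$, respectively. The Merton, Kou, variance gamma and normal inverse Gaussian models all have positive jumps. They are excluded from \cite{Ott,KO} and covered here.

\section{Notation and auxiliary results}\label{S3}

\subsection{L\'evy processes}
Let $\Pi$ be the L\'evy measure of $X$ and $\sigma$ its Gaussian coefficient. If $X$ has bounded variation, $\mathtt d\in\R$ denotes its drift. We use repeatedly that $X$ is quasi-left-continuous: if stopping times $\tau_n$ increase to $\tau$, then $X_{\tau_n}\to X_\tau$ a.s.\ on $\{\tau<\infty\}$.

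Let $\Gamma$ and $\widehat\Gamma$ be the generators of $X$ and $-X$, and put $\A=\Gamma-q$ and $\widehat\A=\widehat\Gamma-q$. We define $\A w$ as a distribution by
\[
\langle\A w,\phi\rangle=\int w\,\widehat\A\phi\,dx,\qquad\phi\in C_c^\infty(\R).
\]
The integral converges absolutely if $w$ is bounded. It also does so if $w\ge0$ is nondecreasing and $\int_{y>1}w(x+y)\Pi(dy)<\infty$ for all $x$. The operator $\A$ commutes with mollification.

\subsection{Two-sided reflection}
For $k>0$ and $X_0=0$, let $Y=-X+L-R$ be the Skorokhod reflection of $-X$ in $[0,k]$, started at $0$. The processes $L$ and $R$ are nondecreasing and grow only when $Y=0$ and $Y=k$, respectively. So $Y$ is a drawdown that is prevented from exceeding $k$, and $L$ plays the part of the maximum. Writing $L^c$ for the continuous part of $L$, define a measure $\lambda_k$ on $[0,\infty)$ by
\begin{equation}\label{lambda}
\lambda_k([0,z])=\E\Big[L^c_{\eq}+\sum_{t\le\eq}(\Delta L_t\wedge z)\Big],\qquad z\ge0.
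\end{equation}
Define $\nu_k$ in the same way from $R$. These measures depend only on $X$ and $q$, and they take over the role of the scale functions.

If $k=0$ and $X$ has bounded variation, we take $Y=0$ and let $L,R$ be the positive and negative variations of $X$. Then
\begin{equation}\label{lambda0}
q\lambda_0(dz)=\mathtt d^+\delta_0(dz)+\Pi(z,\infty)\,dz .
\end{equation}
If $X$ has unbounded variation, we set $\lambda_0=\infty\cdot\delta_0$.

For $-\infty<a\le u<\infty$, let $\lambda_{a,u}$ be the image of $\lambda_{u-a}$ under $z\mapsto a-z$, and let $\nu_{a,u}$ be the image of $\nu_{u-a}$ under $z\mapsto u+z$. They are carried by $(-\infty,a]$ and $[u,\infty)$, respectively. Put
\[
h_{a,u}(x)=1-\P_x\big(T_a\le\eq,\ \oX_{T_a}\le u\big).
\]
This function is nondecreasing, and it equals $0$ on $(-\infty,a]$ and $1$ on $(u,\infty)$. For $a=-\infty$ we set $T_a=\infty$, $h_{a,u}=1$ and $\lambda_{a,u}=\nu_{a,u}=0$. The following lemma is proved in the Appendix.

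\begin{lem}\label{L0}
\textup{(a)} The function $h_{a,u}$ is left-continuous, and $h_{a_n,u}\uparrow h_{a,u}$ if $a_n\downarrow a$.

\textup{(b)} Unless $X$ has unbounded variation and $a=u>-\infty$, the measures $\lambda_{a,u}$ and $\nu_{a,u}$ are locally finite and
\[
q^{-1}\A h_{a,u}=\lambda_{a,u}-\nu_{a,u}-1_{(a,\infty)}.
\]
\end{lem}

\subsection{Two known results}\label{known}
For $m\ge0$ put, under $\P_x$,
\[
M_t=m\vee f(\oX_t),\qquad G_t=e^{-qt}M_t,\qquad G_\infty=0,\qquad V(x,m)=\sup_\tau\E_x[G_\tau].
\]
Define $V_\ell(x,m)$ in the same way over $\tau\le T_\ell$. Then $V^*(x,s)=V(x,f(s))$ and $V_\ell^*(x,s)=V_\ell(x,f(s))$. The function $V$ is nondecreasing in $x$. It is nondecreasing, convex and $1$-Lipschitz in $m$, and $V(x,m)=V(x,m\vee f(x))$.

If $f$ is bounded, it is uniformly continuous, so $V$ is continuous. The general theory \cite[Section 2]{PS} then gives the following facts. The process $e^{-qt}V(X_t,M_t)$ is a supermartingale, and
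\begin{equation}\label{snell}
e^{-qt}\E_x[V(X_t,M_t)]=\sup_{\tau\ge t}\E_x[G_\tau].
\end{equation}
The time $\tau^*=\inf\{t\ge0:V(X_t,M_t)=M_t\}$ is optimal, and the supermartingale stopped at $\tau^*$ is a martingale. For general $f$, let $V^n$ be the value for $f\wedge n$. Then $V^n\uparrow V$, so the supermartingale inequality and (\ref{snell}) remain true.

We also need Deny's theorem \cite{Deny} in its form for the real line \cite{RL}. Let $\mu$ be a finite measure on $\R$ that is not concentrated at $0$. Suppose that $D\ge0$ is Borel and locally bounded, and that $D(x)=\int D(x+y)\mu(dy)$ for all $x$. Then $D(x)=\sum_\theta p_\theta(x)e^{\theta x}$ a.e. The sum is over the at most two real roots of $\int e^{\theta y}\mu(dy)=1$, and each $p_\theta\ge0$ has every point of the support of $\mu$ as a period.

\section{Main results}\label{S4}

\subsection{Maximum process with an upper cap}
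Let $\cG$ be the set of nondecreasing left-continuous functions $\gamma:\R\to[0,\infty)$ with $f\le\gamma\le\bar f$. For $\gamma\in\cG$ and $0\le r<\bar f$ put
\[
a(r)=\sup\{x:\gamma(x)\le r\},\qquad u(r)=\sup\{x:f(x)\le r\},
\]
with $\sup\emptyset=-\infty$. Then $a(r)\le u(r)<\infty$. Moreover $\gamma(x)\le r$ if and only if $x\le a(r)$, and $f(x)\le r$ if and only if $x\le u(r)$. The strategy associated with $\gamma$ is
\[
\tau_\gamma=\inf\{t\ge0:\gamma(X_t)\le f(\oX_t)\},
\]
so its stopping boundary is $s\mapsto a(f(s))$. Define the measure
\[
N_\gamma=\int_0^{\bar f}\lambda_{a(r),u(r)}\,dr .
\]
We say that $\gamma\in\cG$ solves the \emph{balance equation} if $N_\gamma$ is absolutely continuous and
\begin{equation}\label{E}
\gamma(x)=\max\Big\{f(x),\ \frac{dN_\gamma}{dx}(x)\Big\}\qquad\text{for a.e. }x\in\R.
\end{equation}
We call $\gamma\in\cG$ a \emph{supersolution} if $N_\gamma(dx)\le\gamma(x)\,dx$. Equation (\ref{E}) is of Volterra type, because only the levels $r\ge\gamma(x)$ contribute to $N_\gamma$ at $x$.

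\begin{theorem}\label{T1}
Let $X$ be any L\'evy process and let $f$ be bounded. Then \textup{(\ref{E})} has exactly one solution $\gamma\in\cG$. The time $\tau_\gamma$ is optimal in \textup{(\ref{P1})}, and
\begin{equation}\label{value}
V^*(x,s)=f(s)+\int_{f(s)}^{\bar f}h_{a(r),u(r)}(x)\,dr
=\E_{x,s}\Big[\inf_{0\le t\le\eq}\big(\gamma(X_t)\vee f(\oX_t)\big)\Big].
\end{equation}
\end{theorem}

\subsection{Maximum process without a cap}
The smallest $\gamma$ gives the largest boundary, so the next result is a maximality principle.

\begin{theorem}\label{T2}
For any $X$ and $f$, either $V^*\equiv\infty$ or $V^*$ is finite everywhere. The second case occurs if and only if a supersolution exists. There is then a smallest supersolution $\gamma^*$. It solves \textup{(\ref{E})}, and \textup{(\ref{value})} holds with $\gamma=\gamma^*$. If $X$ is not a subordinator, then $\tau_{\gamma^*}$ is optimal.
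\end{theorem}

\begin{rem}
No integrability of $\sup_te^{-qt}f(\oX_t)$ is required. Subordinators must be excluded from the last assertion. If $X_t=t$, $q=1$ and $f(s)=e^{2s}/(1+e^s)$, the discounted payoff increases strictly to $1$, and no optimal time exists.
\end{rem}

\subsection{Adding a lower cap}
If $x\le\ell$, then $V_\ell^*(x,s)=f(s)$. Otherwise the lower cap simply truncates the boundary.

\begin{theorem}\label{T3}
Let $\ell<x\le s$. If $V^*\equiv\infty$, then $V^*_\ell(x,s)=\infty$. If $V^*$ is finite and $a$ is the inverse of $\gamma^*$, then
\[
V_\ell^*(x,s)=f(s)+\int_{f(s)}^{\bar f}h_{a(r)\vee\ell,u(r)}(x)\,dr .
\]
In the latter case $\tau_{\gamma^*}\wedge T_\ell$ is optimal in \textup{(\ref{P2})}, provided that $f$ is bounded or $X$ is not a subordinator.
\end{theorem}

\subsection{Russian payoffs}
Put
\[
k^*=\inf\Big\{k\ge0:\int e^z\lambda_k(dz)\le1\Big\}\in[0,\infty].
\]

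\begin{cor}\label{C1}
Let $f(s)=e^s$. Then $V^*$ is finite if and only if $k^*<\infty$. In that case $\gamma^*(x)=e^{x+k^*}$, so $\tau_{\gamma^*}$ is the first time that $\oX-X\ge k^*$. If $0<k^*<\infty$, then $\int e^z\lambda_{k^*}(dz)=1$. If $X$ is not a subordinator, then $k^*<\infty$ if and only if $\E[e^{X_1}]<e^q$.
\end{cor}

Now let $f(s)=e^{s\wedge\epsilon}$, and let $g_\epsilon(s)=s-a(e^s)$, $s<\epsilon$, be the drawdown at which it is optimal to stop. Introduce the largest rise of $X$ before $\eq$ and its quantiles:
\[
H=\sup_{0\le t\le v\le\eq}(X_v-X_t),\qquad\kappa(\eta)=\inf\{k\ge0:\P(H>k)\le e^{-\eta}\}.
\]

\begin{theorem}\label{T4}
The function $g_\epsilon$ is nonincreasing, with limit $k^*$ at $-\infty$, and
\begin{equation}\label{bounds}
\kappa(\eta)-\eta\le g_\epsilon(\epsilon-\eta)\le\kappa(\eta),\qquad\eta>0.
\end{equation}
In particular $g_\epsilon(\epsilon-)=0$. As $\eta\downarrow0$, we have $g_\epsilon(\epsilon-\eta)/\eta\to\infty$ if and only if $\P(H\le k)=o(k)$ as $k\downarrow0$. In that case $g_\epsilon(\epsilon-\eta)\sim\kappa(\eta)$.
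\end{theorem}

For spectrally negative $X$, the slope at the cap is infinite exactly when the variation is unbounded \cite{Ott}. Section \ref{stable} shows that this fails for the Cauchy process.

\section{Where the equation comes from}\label{S5}

This section is only motivation and is not used in the proofs. A small increase in the guaranteed reward $m$ pays off only if we stop before $f(\oX)$ has exceeded $m$. This suggests that $\partial_mV=1-h_{a(m),u(m)}$, which integrates to (\ref{value}). Now apply Lemma \ref{L0} under the integral sign, at a point $x$ with $a(m)<x<u(m)$. The measures $\nu$ do not reach $x$, and what remains is
\[
\A V(\cdot,m)=q\,(dN_\gamma/dx-\gamma).
\]
This should vanish where it is optimal to continue. At the remaining points $\gamma=f$, and only an inequality is expected. Together these conditions give (\ref{E}). No smooth or continuous fit has to be imposed separately.

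\section{Proofs of main results}\label{S6}

Fix $\gamma\in\cG$ and $\ell\in[-\infty,\infty)$, where $\ell=-\infty$ means that there is no lower cap. Put $\gamma_\ell=\gamma1_{(\ell,\infty)}$. Write $h_r,\lambda_r,\nu_r$ for the objects of Lemma \ref{L0} with the pair $(a(r)\vee\ell,u(r))$. If $\ell$ is finite, we only use $r\ge f(x)$ for some $x>\ell$, so that $u(r)>\ell$. Define
\[
U(x,m)=m+\int_m^{\bar f}h_r(x)\,dr,\qquad I=\inf_{t\le\eq}\big(\gamma_\ell(X_t)\vee f(\oX_t)\big),
\]
the integral being zero if $m\ge\bar f$. Now $1-h_r(x)$ is the probability that $\gamma_\ell(X_t)\vee f(\oX_t)\le r$ for some $t\le\eq$. It therefore equals $\P_x(I\le r)$ for a.e.\ $r$, and so
\begin{equation}\label{UI}
U(x,m)=\E_x[m\vee I].
\end{equation}
This proves the second equality in (\ref{value}).

Consider the following condition.
\begin{itemize}
\item[(C)] $X$ has bounded variation, or $a(r)<u(r)$ for a.e.\ $r$ with $a(r)>-\infty$.
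\end{itemize}
Suppose that (C) holds and that $\A U(\cdot,m)$ is defined. We have $\int_m^{\bar f}1_{\{y>a(r)\vee\ell\}}dr=(\gamma_\ell(y)-m)^+$. Hence Lemma \ref{L0} and Fubini's theorem give
\begin{equation}\label{key}
q^{-1}\langle\A U(\cdot,m),\phi\rangle=\int_m^{\bar f}\langle\lambda_r-\nu_r,\phi\rangle\,dr-\int(m\vee\gamma_\ell)\,\phi\,dy .
\end{equation}

The first two lemmas show that the optimal boundary solves (\ref{E}). In them we take $\ell=-\infty$.

\begin{lem}\label{L1}
Suppose that $V$ is finite, and put $\gamma^*(x)=\inf\{m\ge0:V(x,m)=m\}$. Then $\gamma^*\in\cG$, and $V=U$ for $\gamma=\gamma^*$. For $m<\bar f$ we have $\A V(\cdot,m)\le0$ on $\R$, with equality on $(a(m),u(m))$. The functions $\gamma_n$ defined in the same way from $f\wedge n$ increase to $\gamma^*$.
\end{lem}

\begin{proof}
Suppose first that $f$ is bounded. The function $V(x,m)-m$ is nonincreasing in $m$ and vanishes at $\bar f$. So $V(x,m)=m$ if and only if $m\ge\gamma^*(x)$. Since $V$ is continuous, nondecreasing in $x$ and at least $f(x)$, it follows that $\gamma^*\in\cG$.

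Fix $x$, and fix $m\in(0,\bar f)$ at which $V(x,\cdot)$ is differentiable. Let $\tau^*=\inf\{t:\gamma^*(X_t)\le M_t\}$ be the optimal time for this $m$. The convex function
\[
m'\mapsto\E_x\big[e^{-q\tau^*}(m'\vee f(\oX_{\tau^*}))\big]
\]
lies below $V(x,\cdot)$ and touches it at $m$. Its right derivative at $m$ is therefore $\partial_mV(x,m)$, that is,
\[
\partial_mV(x,m)=\P_x\big(\tau^*\le\eq,\ f(\oX_{\tau^*})\le m\big).
\]
This event occurs exactly when $\gamma^*(X_t)\vee f(\oX_t)\le m$ for some $t\le\eq$. Thus $\partial_mV=1-h_m(x)$. Integrating from $m$ to $\bar f$ gives $V=U$.

Since $V(X_t,m)\le V(X_t,M_t)$, we have
\begin{equation}\label{exc}
e^{-qt}\E_x[V(X_t,m)]\le V(x,m).
\end{equation}
Every mollification $w$ of $V(\cdot,m)$ inherits this inequality, so $\A w\le0$. Hence $\A V(\cdot,m)\le0$.

Next let $[x-2\delta,x+2\delta]\subset(a(m),u(m))$ and $S=\inf\{t:|X_t-X_0|>\delta\}$. From any starting point within $\delta$ of $x$ we have $S\le\tau^*$ and $V(X_{t\wedge S},M_{t\wedge S})=V(X_{t\wedge S},m)$. If the mollifier is supported in $(-\delta,\delta)$, the martingale property therefore gives
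\[
\E_x\big[e^{-q(t\wedge S)}w(X_{t\wedge S})\big]=w(x).
\]
By Dynkin's formula, $\A w(x)=0$. So $\A V(\cdot,m)=0$ on $(a(m),u(m))$.

Now let $f$ be unbounded. We have $V(x,m)=m$ if and only if $V^n(x,m)=m$ for all $n$. So $\gamma_n\uparrow\gamma^*$, and the inverses satisfy $a_n(r)\downarrow a(r)$. By (\ref{UI}),
\[
V(x+1,0)\ge V^n(x+1,0)\ge\gamma_n(x)\,\P(T_{-1}>\eq).
\]
The last probability is positive, so $\gamma^*$ is finite. As an increasing limit of nondecreasing left-continuous functions, it belongs to $\cG$. Lemma \ref{L0}(a) and monotone convergence give $V=U$.

Finally, (\ref{exc}) shows that $\E_x[V(X_1,m)]<\infty$ for all $x$. Restricting to the event that there is exactly one jump larger than $1$ before time $1$, we obtain $\int_{y>1}V(x+y,m)\Pi(dy)<\infty$ for all $x$. Thus $\A V(\cdot,m)$ is defined. By dominated convergence it is the limit of $\A V^n(\cdot,m)$, which proves the remaining assertions.
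\end{proof}

\begin{lem}\label{L2}
If $V$ is finite, then $\gamma^*$ solves \textup{(\ref{E})}.
\end{lem}

\begin{proof}
Write $\gamma=\gamma^*$, $N=N_\gamma$ and $N^m=\int_m^{\bar f}\lambda_r\,dr$. Note that $N=N^m$ on $(a(m),\infty)$.

\emph{Step 1: condition \textup{(C)} holds.} The monotone function $u$ has a finite derivative at a.e.\ $r$ at which it is finite. Suppose that $a(r)=u(r)=x$ at such an $r$. Since $f(u(r'))=r'$ for $r'$ near $r$, there are $c,\delta>0$ with $f(x+y)\ge r+c(y\wedge\delta)$ for all $y\ge0$. Hence
\[
r=V(x,r)\ge e^{-qt}\big(r+c\,\E[X_t^+\wedge\delta]\big),
\]
and so $\E[X_t^+\wedge\delta]=O(t)$ as $t\downarrow0$. By Fatou's lemma, a.s.,
\[
\liminf_{n\to\infty}\sum_{j=1}^{2^n}\big((X_{j2^{-n}}-X_{(j-1)2^{-n}})^+\wedge\delta\big)<\infty .
\]
A c\`adl\`ag path on $[0,1]$ is bounded and has a bounded number of disjoint increments exceeding $\delta$. So the truncation at $\delta$ may be removed, and $X$ has bounded variation.

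\emph{Step 2: equality on $\{\gamma>f\}$.} For $r\ge m$, the measure $\nu_r$ vanishes on $(-\infty,u(m))$. Lemma \ref{L1} and (\ref{key}) therefore give
\begin{equation}\label{ineq}
N^m(dx)\le(m\vee\gamma(x))\,dx\quad\text{on }(-\infty,u(m)),
\end{equation}
with equality on $(a(m),u(m))$. On that interval $N^m=N$ and $\gamma>m$. These intervals, with $m$ rational, cover $\{\gamma>f\}$. Thus $N(dx)=\gamma(x)dx$ on $\{\gamma>f\}$.

It remains to prove that $N(dx)\le\gamma(x)dx$ on all of $\R$. We distinguish two cases.

\emph{Step 3: unbounded variation, or $\mathtt d\le0$.} By Step 1 and (\ref{lambda0}), $\lambda_r$ is carried by $(-\infty,u(r))$ for a.e.\ $r$. This set equals $\{f<r\}$ for all but countably many $r$. Let $m_j(x)=2^{-j}(\lfloor2^jf(x)\rfloor+1)$, so that $m_j>f$ and $m_j\downarrow f$. If $m<\bar f$, the set $\{m_j=m\}$ lies in $(-\infty,u(m))$, while $N^m=0$ if $m\ge\bar f$. So for bounded Borel $B$, (\ref{ineq}) gives
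\[
\int_0^{\bar f}\lambda_r(B\cap\{m_j<r\})\,dr=\sum_mN^m(B\cap\{m_j=m\})\le\int_B(m_j\vee\gamma)\,dx .
\]
Letting $j\to\infty$ yields $N(B)\le\int_B\gamma\,dx$.

\emph{Step 4: bounded variation and $\mathtt d>0$.} The regulator $R$ is dominated by the negative variation of $X$, which has no continuous part. Hence $q\nu_k(dz)\le\Pi(-\infty,-z)dz$ for all $k\ge0$. It follows that $\int_m^{\bar f}\nu_r\,dr\le w_m(x)dx$, where
\[
w_m(x)=q^{-1}\int_m^{m\vee f(x)}\Pi(-\infty,u(r)-x)\,dr .
\]
The function $w_0$ is locally integrable, because $\int_0^1\Pi(-\infty,-z)dz<\infty$. Lemma \ref{L1} and (\ref{key}) now give $N^m(dx)\le(m\vee\gamma+w_m)dx$ on $\R$.

Taking $m=0$ shows that $N$ is absolutely continuous. It also gives the claim on $\{f=0\}$, where $w_0=0$. On $\{f>m\}$ we have $N=N^m$. So for a.e.\ $x$, the density of $N$ is at most $\gamma(x)+w_m(x)$ for all rational $m\in[0,f(x))$. Finally, $w_m(x)\to0$ as $m\uparrow f(x)$ whenever $w_0(x)<\infty$.
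\end{proof}

The next lemma is the converse direction.

\begin{lem}\label{L3}
Let $f$ be bounded, let $x>\ell\ge-\infty$ and let $m\ge f(x)$.

\textup{(a)} If $\gamma$ is a supersolution, then $V_\ell(x,m)\le U(x,m)$.

\textup{(b)} If $\gamma$ solves \textup{(\ref{E})}, then $U(x,m)\le\E_x[G_\tau]$ for $\tau=T_\ell\wedge\inf\{t:\gamma(X_t)\le M_t\}$.
\end{lem}

\begin{proof}
We may assume that $m<\bar f$. Condition (C) holds because $N_\gamma$ is locally finite. Replacing $a(r)$ by $a(r)\vee\ell$ does not change $\lambda_r$ on $(\ell,\infty)$. So (\ref{key}) gives, for $m\le m'<\bar f$:
\begin{itemize}
\item[(i)] $\A U(\cdot,m')\le0$ on $(\ell,\infty)$ (this is trivial also for $m'=\bar f$);
\item[(ii)] $\A U(\cdot,m')\ge-q\bar f$ on $(-\infty,u(m'))$;
\item[(iii)] $\A U(\cdot,m')=0$ on $(a(m')\vee\ell,u(m'))$, if $\gamma$ solves (\ref{E}).
\end{itemize}
Let $\rho$ be a smooth probability density with compact support in $(0,\delta)$. Put
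\[
h_r^\pm(y)=\int h_r(y\pm z)\rho(z)\,dz,\qquad U^\pm(y,m')=m'+\int_{m'}^{\bar f}h_r^\pm(y)\,dr.
\]
The first two derivatives of $h_r^\pm$ are bounded uniformly in $r$. For $r\ge m$ let $S_r=\inf\{t:X_t>u(r)\}$. Then
\[
U^\pm(X_t,M_t)=m+\int_m^{\bar f}\big(h_r^\pm(X_t)1_{\{t<S_r\}}+1_{\{t\ge S_r\}}\big)\,dr .
\]
Let $\tau$ be any stopping time. Apply Dynkin's formula to $h_r^\pm$ at $\tau\wedge S_r$ and integrate over $r$. This gives
\begin{align}
\E_x\big[e^{-q\tau}U^\pm(X_\tau,M_\tau)\big]
={}&U^\pm(x,m)+\E_x\int_0^\tau e^{-qt}\A U^\pm(X_t,M_t)\,dt\nonumber\\
&+\int_m^{\bar f}\E_x\big[e^{-qS_r}(1-h_r^\pm(X_{S_r}));\,S_r\le\tau\big]\,dr,\label{dynkin}
\end{align}
where $\A$ acts on the first variable.

(a) Take the plus sign and $\tau\le T_\ell$. The last term of (\ref{dynkin}) vanishes because $X_{S_r}\ge u(r)$. The middle term is nonpositive by (i). Since $U^+(y,m')\ge m'$, we obtain
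\[
V_\ell(x,m)\le U^+(x,m)\le U(x+\delta,m).
\]
Applied at $x-\delta$, this reads $V_\ell(x-\delta,m)\le U(x,m)$ for small $\delta$.

Now let $\tau\le T_\ell$ under $\P_x$. The time $\tau\wedge T_{\ell+\delta}$ is admissible for the process $X-\delta$. By quasi-left-continuity it increases to $\tau$ as $\delta\downarrow0$, and the corresponding payoffs converge to $G_\tau$. Hence $\E_x[G_\tau]\le U(x,m)$.

(b) Take the minus sign and the stated $\tau$. The last term of (\ref{dynkin}) is nonnegative. For $t<\tau$ we have $M_t<\bar f$ and $a(M_t)\vee\ell<X_t\le u(M_t)$. By (ii) and (iii), $\A U^-(X_t,M_t)$ is at least $-q\bar f$, and it vanishes once $\delta$ is small enough. By Fatou's lemma, the middle term has a nonnegative lower limit as $\delta\downarrow0$.

On $\{\tau<\infty\}$, right-continuity of the paths and lower semicontinuity of $\gamma$ give $\gamma_\ell(X_\tau)\le M_\tau$. Hence $U^-(X_\tau,M_\tau)=M_\tau$. Finally, $U^-(x,m)\to U(x,m)$ by Lemma \ref{L0}(a).
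\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A solution exists by Lemma \ref{L2}. Let $\gamma$ be any solution. Lemma \ref{L3} shows that $V(x,m)=U(x,m)$ for $m\ge f(x)$, and that $\tau_\gamma$ is optimal. If $m\ge\gamma(x)$, then $U(x,m)=m$ by (\ref{UI}). If $m<\gamma(x)$, choose $y<x$ with $\gamma(y)>m$. Then $\P_x(I>m)\ge\P_x(T_y>\eq)>0$, so $U(x,m)>m$. Therefore $\gamma=\gamma^*$.
\end{proof}

For unbounded payoffs we have to show that no value escapes to infinite time.

\begin{lem}\label{L4}
If $V$ is finite and $X$ is not a subordinator, then $D_t(x,m):=\sup_{\tau\ge t}\E_x[G_\tau]\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
The function $D_t$ decreases in $t$ and is $e^{-qt}$-Lipschitz in $m$. Its limit is therefore a nondecreasing function $D(x)$ of $x$ alone, and $0\le D\le V$. By (\ref{snell}) and the Markov property,
\[
D_{t+v}(x,m)=e^{-qv}\E_x[D_t(X_v,M_v)].
\]
Dominated convergence gives $D(x)=e^{-qv}\E_x[D(X_v)]$ for all $v>0$.

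Apply Deny's theorem with $\mu=e^{-q}\P(X_1\in\cdot)$. This measure has mass less than one, so there is at most one positive root and at most one negative root. A negative root cannot contribute, because $D$ is bounded on $(-\infty,0]$. So there are $c,\theta>0$ with $D(x-c)=e^{-\theta c}D(x)$ a.e. By monotonicity there is $K>0$ such that
\[
D(x-K)\le D(x)/4\qquad\text{for all }x.
\]
As $X$ is not a subordinator, we can choose $v$ with $p:=e^{-qv}\P(X_v\le-K)>0$.

If $D(x)\le2m$, then
\[
V(x,m)\ge e^{-qv}\E_x[m\vee D(X_v)]=D(x)+e^{-qv}\E_x[(m-D(X_v))^+]\ge D(x)+pm/2 .
\]
If $D(x)>2m$, then $V(x,m)>2m$. In both cases
\[
F(x,m):=\tfrac12V(x,m)+\tfrac2p\big(V(x,m)-D(x)\big)\ge m .
\]
So $e^{-qt}F(X_t,M_t)$ is a supermartingale that dominates $G$. Use optional sampling at dyadic approximations of $\tau\ge t$ from above, followed by Fatou's lemma and (\ref{snell}). This gives
\[
D_t\le\tfrac12D_t+\tfrac2p(D_t-D).
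\]
Letting $t\to\infty$, we get $D\le D/2$, so $D=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Suppose that $V(x_0,m_0)=\infty$. Then $V(x,m)=\infty$ for all $x\ge x_0$ and all $m$. The process $X$ cannot be nonincreasing, so for every $x$ there is $t$ with $\P_x(X_t\ge x_0)>0$. By (\ref{exc}), $V\equiv\infty$.

If $V$ is finite, Lemmas \ref{L1} and \ref{L2} show that $\gamma^*$ solves (\ref{E}) and that (\ref{value}) holds. Conversely, let $\gamma$ be a supersolution, and consider the payoff $f\wedge n$ with $n<\bar f$. The measure attached to $\gamma\wedge n$ is $\int_0^n\lambda_{a(r),u(r)}dr$. It is at most $N_\gamma$ and is carried by $\{\gamma\le n\}$. So $\gamma\wedge n$ is a supersolution for $f\wedge n$. Lemma \ref{L3}(a) and (\ref{UI}) give $V^n(x,\gamma(x))=\gamma(x)$. Letting $n\uparrow\bar f$, we see that $V$ is finite and $\gamma^*\le\gamma$.

For bounded $f$, all remaining assertions follow from Lemma \ref{L3}. So let $f$ be unbounded, let $x>\ell\ge-\infty$ and $m=f(s)$, and let $V^n_\ell\uparrow V_\ell$ be the values for $f\wedge n$. If $V\equiv\infty$, then $\gamma_n(y)\ge V^n(y,0)\to\infty$ for all $y$. For $\ell<y<x$, Lemma \ref{L3} and (\ref{UI}) then give
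\[
V_\ell^n(x,m)\ge\gamma_n(y)\,\P_x(T_y>\eq)\to\infty .
\]
If $V$ is finite, then $a_n\downarrow a$, and the formula for $V_\ell^*$ follows from Lemma \ref{L0}(a).

It remains to prove optimality when $V$ is finite and $X$ is not a subordinator. For $n\ge m$, the time
\[
\tau_n=T_\ell\wedge\inf\{t:\gamma_n(X_t)\le M_t\}
\]
is optimal for $f\wedge n$. These times increase to a limit $\tau\le T_\ell\wedge\tau_{\gamma^*}$. On $\{\tau<T_\ell\}$ we have $\gamma_j(X_{\tau_n})\le M_\tau$ for $j\le n$. Quasi-left-continuity and lower semicontinuity give $\gamma_j(X_\tau)\le M_\tau$ for all $j$. Hence $\tau=T_\ell\wedge\tau_{\gamma^*}$. For every $t$,
\[
V_\ell^n(x,m)\le\E_x[G_{\tau_n};\tau_n<t]+D_t(x,m).
\]
The variables $G_{\tau_n}1_{\{\tau_n<t\}}$ are dominated by $M_t$, which is integrable, and their upper limit is at most $G_\tau$. Letting $n\to\infty$ gives $V_\ell(x,m)\le\E_x[G_\tau]+D_t(x,m)$. Now apply Lemma \ref{L4}.
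\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $\gamma(x)=e^{x+k}$, a change of variables gives
\[
N_\gamma(dx)=\Big(\int e^z\lambda_k(dz)\Big)\gamma(x)\,dx.
\]
If $V$ is finite, the identity $V(x+c,e^cm)=e^cV(x,m)$ shows that $\gamma^*$ has this form. All but the last assertion now follow from Theorem \ref{T2}.

If $\E[e^{X_1}]<e^q$, then $\E[e^{\oX_1}]<\infty$ by \cite[Theorem 25.18]{Sato}. Therefore
\[
\E\Big[\sup_te^{\oX_t-qt}\Big]\le\E[e^{\oX_1}]\sum_{j\ge0}\big(\E[e^{X_1-q}]\big)^j<\infty,
\]
and $V$ is finite. Otherwise $D_t(x,m)\ge e^x$ for all $t$, and $V$ is infinite by Lemma \ref{L4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By scaling, $g_\epsilon(s)$ depends only on $\epsilon-s$. As $\epsilon\uparrow\infty$, the functions $\gamma$ for the capped problems increase to $e^{x+k^*}$; this includes the case $k^*=\infty$, by the proof of Theorem \ref{T3}. The first assertion follows. Now fix $s=\epsilon-\eta$, $m=e^s$ and $b=a(m)$.

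\emph{Upper bound.} Let $b<y\le s$. Starting from $y$, let $p_-$ and $p_+$ be the probabilities that $X$ first leaves $(b,s]$ downwards and upwards, respectively, before $\eq$. The exit time is at most $\tau^*$, so
\[
m<V(y,m)\le mp_-+e^\epsilon p_+ .
\]
Repeat the experiment with the subsequent increments of $X$ after each downward exit. An upward exit then occurs before $\eq$ with probability $p_+/(1-p_-)$, and it forces $H>s-y$. Hence $e^{-\eta}<\P(H>s-y)$, that is, $s-y<\kappa(\eta)$. Letting $y\downarrow b$ gives $g_\epsilon(s)\le\kappa(\eta)$. In particular $b$ is finite.

\emph{Lower bound.} For $\delta>0$ put
\[
\xi_0=b,\qquad\xi_{j+1}=b\vee(\xi_j+X_{(j+1)\delta}-X_{j\delta}).
\]
The function $V(\cdot,m)$ is constant on $(-\infty,b]$ and satisfies (\ref{exc}). So $e^{-qj\delta}V(\xi_j,m)$ is a supermartingale starting at $m$. Stopping it when $\xi_j>\epsilon$ gives
\[
m\ge e^\epsilon\,\P(\xi_j>\epsilon\text{ for some }j\le\eq/\delta).
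\]
As $\delta=2^{-n}\to0$, this probability tends to $\P(H>\epsilon-b)$. Hence $\epsilon-b\ge\kappa(\eta)$, which completes (\ref{bounds}).

We have $\P(H\le k)>0$ for every $k>0$, so $\kappa(0+)=0$. Also, $\kappa(\eta)>K\eta$ if and only if $\P(H\le K\eta)<1-e^{-\eta}$. Together with (\ref{bounds}), this proves the remaining assertions.
\end{proof}

\section{Examples}\label{S7}

\subsection{No positive jumps}
Let $X$ be spectrally negative with nonmonotone paths. Then $L$ is continuous, and \cite[Theorem 1]{APP} gives
\[
\lambda_k=A(k)\delta_0,\qquad A(k)=\frac{Z^{(q)}(k)}{qW^{(q)}(k)}.
\]
Consider a range of $s$ on which $f$ is positive and strictly increasing, and put $b(s)=a(f(s))$ and $g(s)=s-b(s)$. There $N_\gamma$ is the image of $A(g(s))\,df(s)$ under $b$. Where $g>0$, equation (\ref{E}) becomes
\[
f(s)\,db(s)=A(g(s))\,df(s).
\]
For $f(s)=e^{s\wedge\epsilon}$ this is (\ref{ode}), and for $f(s)=(e^{s\wedge\epsilon}-K)^+$ it is the equation of \cite{KO}. The condition in Corollary \ref{C1} reads $Z^{(q)}(k)\le qW^{(q)}(k)$, as in \cite{AKP}.

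\subsection{Brownian motion with exponential jumps in both directions}
In Kou's model $\sigma>0$, the negative jumps are exponential, and $\Pi(dy)=p\theta e^{-\theta y}dy$ on $(0,\infty)$. On $(0,k)$, the function $h_{0,k}$ is a constant plus a combination of four exponentials. Lemma \ref{L0}(b) gives
\[
\lambda_k(dz)=A(k)\delta_0(dz)+B(k)\theta e^{-\theta z}dz,
\]
where
\[
A(k)=\frac{\sigma^2}{2q}h_{0,k}'(0+)>0,\qquad B(k)=\frac pq\int_0^\infty e^{-\theta y}h_{0,k}(y)\,dy.
\]
Take $f(s)=e^{s\wedge\epsilon}$. By (C), $\gamma>f$ a.e.\ on $(-\infty,\epsilon)$. Put $k(x)=\log\gamma(x)-x$ and
\[
J(x)=\theta\int_{\gamma(x)}^{e^\epsilon}B(u(r)-a(r))\,e^{-\theta(a(r)-x)}\,dr.
\]
Then $N_\gamma=A(k)\,d\gamma+J\,dx$. So (\ref{E}) reduces to two ordinary differential equations on $(-\infty,\epsilon)$:
\[
A(k)\gamma'=\gamma-J,\qquad J'=\theta J-\theta B(k)\gamma',\qquad\gamma(\epsilon-)=e^\epsilon,\quad J(\epsilon-)=0.
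\]

\subsection{Stable and Poisson processes}\label{stable}
Let $X$ be strictly $\alpha$-stable with nonmonotone paths. Let $\zeta=\inf\{t:X_t-\inf_{v\le t}X_v>1\}$, which has finite mean. By scaling,
\[
\P(H\le k)=1-\E[e^{-qk^\alpha\zeta}]\sim q\,\E[\zeta]\,k^\alpha\qquad\text{as }k\downarrow0.
\]
For $\alpha\in(1,2]$, Theorem \ref{T4} gives
\[
g_\epsilon(\epsilon-\eta)\sim\big(\eta/(q\,\E[\zeta])\big)^{1/\alpha}\qquad\text{as }\eta\downarrow0.
\]
For $\alpha=1$ it gives $g_\epsilon(\epsilon-\eta)=O(\eta)$, although the Cauchy process has unbounded variation.

Positive jumps can also make the boundary discontinuous. Let $X$ be a Poisson process of rate $p$, and let $f(s)=e^{s\wedge\epsilon}$. From $x\in[\epsilon-1,\epsilon)$ a single jump reaches the cap, so
\[
\gamma(x)=e^x\vee\frac{p\,e^\epsilon}{p+q}.
\]
If $p/(p+q)>e^{-1}$, then $\gamma$ is constant on an interval and $g_\epsilon$ has a jump.

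\appendix
\section{The generator applied to exit probabilities}

\begin{proof}[Proof of Lemma \ref{L0}]
(a) Let $a_n\downarrow a$ and $u_n\downarrow u$. By quasi-left-continuity, $T_{a_n}\uparrow T_a$, and $\oX_{T_{a_n}}\to\oX_{T_a}$ on $\{T_a<\infty\}$. So the events $\{T_{a_n}\le\eq,\oX_{T_{a_n}}\le u_n\}$ decrease a.s.\ to $\{T_a\le\eq,\oX_{T_a}\le u\}$. Since $h_{a,u}(x-\delta)=h_{a+\delta,u+\delta}(x)$, both claims follow.

(b) The case $a=-\infty$ is trivial, so by translation we may take $a=0$ and $u=k$. Siegmund duality (\cite{Sie}, \cite[Section XIV.3]{Asm}) states that, for $k>0$ and a.e.\ $x\in(0,k)$,
\[
\P(Y_t\ge x)=\P_x(T_0\le t,\ \oX_{T_0}\le k).
\]
Hence $h_{0,k}(x)=\P(Y_{\eq}<x)$ for a.e.\ $x\in\R$. This is also true for $k=0$.

Let $\phi\in C_c^\infty(\R)$ and $\Phi(y)=\int_y^\infty\phi$. Then $\int_y^\infty\widehat\A\phi=\widehat\A\Phi(y)$, and so
\[
\langle\A h_{0,k},\phi\rangle=\E[\widehat\A\Phi(Y_{\eq})].
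\]
Before regulation, a jump would take $Y$ to $Y_t-\Delta L_t+\Delta R_t$. It\^o's formula therefore gives
\begin{align*}
\Phi(Y_t)-\Phi(0)={}&Q_t+\int_0^t\widehat\Gamma\Phi(Y_v)\,dv
-\Big(\phi(0)L_t^c+\sum_{v\le t}\int_0^{\Delta L_v}\phi(-z)\,dz\Big)\\
&+\Big(\phi(k)R_t^c+\sum_{v\le t}\int_0^{\Delta R_v}\phi(k+z)\,dz\Big).
\end{align*}
Here $Q$ is a martingale with $\E[Q_t^2]=O(t)$, because $\Phi$ and its derivatives are bounded.

Evaluate this identity at $\eq$ and take expectations. If $k>0$, choosing $\phi\ge0$ supported in $(-\infty,k)$ or in $(0,\infty)$ removes one of the two brackets. This shows that $\lambda_{0,k}$ and $\nu_{0,k}$ are locally finite. If $k=0$, local finiteness follows from (\ref{lambda0}) and its analogue for $\nu_0$. For general $\phi$ we then obtain
\[
\E[\Phi(Y_{\eq})]-\Phi(0)=q^{-1}\E[\widehat\Gamma\Phi(Y_{\eq})]-\langle\lambda_{0,k}-\nu_{0,k},\phi\rangle .
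\]
Rearranging gives $q^{-1}\langle\A h_{0,k},\phi\rangle=\langle\lambda_{0,k}-\nu_{0,k},\phi\rangle-\int_0^\infty\phi$, as required.
\end{proof}

\end{document}
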